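\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tr}{{\rm Tr}}

\begin{document}
\title{Spectral Constraints on Strong Dynamics\\ from Rare B and K Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a strongly coupled Electroweak Symmetry Breaking (EWSB) sector that
gives mass to the quarks through one doublet operator. We work at leading order
in the Yukawa and electroweak couplings, but to all orders in the strong
dynamics. We show that the contributions to $b\to s\gamma$ and $b\to sg$ are
integrals of known functions over a single positive spectral density. The same
holds for the $Z$ penguin if the sector has custodial symmetry and a $G$ parity.
No cutoff or unknown counterterm enters. At leading order in QCD, and for any
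spectrum, the shift $\delta C$ of the $Z$ penguin is positive and that of the
photon dipole obeys $11/36<x_t\,\delta C_7/(8\,\delta C)<1/3$, with
$x_t=m_t^2/M_W^2$. Both constants are optimal. Thus $B_s\to\mu^+\mu^-$ and
$K\to\pi\nu\bar\nu$ are enhanced, while $B\to X_s\gamma$ is suppressed by a
comparable fraction. This corrects the pattern previously inferred from the
chiral lagrangian, and gives a one-sided bound on its coefficient $\alpha_{11}$
and on the Higgs oblique parameter $\hat H$.
\end{abstract}

\section*{Introduction}

The discovery of the Higgs boson has not settled whether the dynamics behind
EWSB is weakly or strongly coupled. Flavor Changing Neutral Currents (FCNC) are
sensitive to this question. In the Standard Model (SM) they are dominated by
loops of the top quark and the charged Goldstone boson, so any change in the
propagation of the Goldstone boson affects all of them at once.

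In the electroweak chiral lagrangian~\cite{longhitano} this change is described
by the operator $\cO_{11}=\tr[(\cD_\mu V^\mu)^2]$, with
$V_\mu=(D_\mu U)U^\dagger$. Its effects on $R_b$ and $B$ mixing were computed in
Ref.~\cite{pich}, and those on rare decays by Burdman~\cite{bews,talk}. These
calculations keep the logarithm of the cutoff $\Lambda$ and drop the
counterterms, so that everything depends on
\begin{equation}
y=\alpha_{11}\log\frac{\Lambda^2}{m_t^2}\,.
\label{ydef}
\end{equation}
References~\cite{bews,talk} concluded that $|y|<0.5$, that the modes governed
by the $Z$ penguin could move by a factor of two in either direction, and that
$b\to s\gamma$ would be almost unaffected. Quark models give a small negative
$\alpha_{11}$~\cite{holdom}.

Later work has approached the problem from two sides. For weakly coupled
sectors, the charged Higgs contributions are known with QCD
corrections~\cite{cdgg,hms,bbku}, and one-loop matching formulae exist for
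general renormalizable models~\cite{bbgm}. These results assume a perturbative
spectrum. For general sectors, the K\"all\'en--Lehmann representation fixes the
sign of $\hat H$, the counterpart of $\alpha_{11}$ in the linear
realization~\cite{hhat}. That argument controls a tree-level coefficient, but
not a loop amplitude in which a photon or a $Z$ attaches to the strong sector.
Such vertices have been modeled for a Higgs continuum by choosing a particular
solution of the Ward identity~\cite{unhiggs}. Dispersion relations free of this
model dependence are available for the oblique parameters~\cite{pt,cs}. We are
not aware of any for FCNC.

Here we derive them. The obstacle is that a penguin diagram contains a
three-point function of the strong sector. We show that, in the kinematics of
rare decays, symmetries reduce it to a two-point function. The tools are the
decomposition of the scalar vertex due to Ball and Chiu~\cite{bc} and the
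left-right parity introduced in Ref.~\cite{acdp} to protect $Z\to b\bar b$. We
then prove optimal inequalities among the amplitudes and compare them with data.
Finally, we examine how the results depend on the origin of the quark masses.

\section*{Low Energy Effects of a Strongly Coupled Doublet}

The EWSB sector is taken to be a unitary, color-neutral quantum field theory
that breaks $SU(2)_L\times U(1)_Y$ to electromagnetism. The Higgs boson is one
of its states. We make the following assumptions.

\paragraph*{(A) Universality:} Apart from gauge interactions, the quarks couple
to the sector only through
\begin{equation}
\cL_Y=-\bar q_LY_u\tilde\Phi\,u_R-\bar q_LY_d\,\Phi\,d_R+{\rm h.c.}\,,
\label{yuk}
\end{equation}
where $\Phi=(\Phi^+,\Phi^0)$ is a scalar doublet operator, elementary or
composite. This is the situation described at low energies by a purely bosonic
set of higher-order operators, as in Refs.~\cite{pich,bews,talk}. We normalize
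$\langle\Phi^0\rangle=v/\sqrt2$, where $v\simeq246$~GeV is the decay constant of
the charged Goldstone boson. By Goldstone's theorem $\Phi^+$ then creates this
boson with unit amplitude, and the top Yukawa coupling is $y_t=\sqrt2m_t/v$.

\paragraph*{(B) Regularity:} The correlator
$i\Delta(p^2)=\int d^4x\,e^{ipx}\langle T\Phi^+(x)\Phi^-(0)\rangle$ has the
unsubtracted representation
\begin{equation}
\Delta(p^2)=\frac1{p^2}+\int_0^\infty\frac{\rho(s)\,ds}{p^2-s}\,,\qquad
\rho\geq0\,,
\label{kl}
\end{equation}
and $\int^\infty ds\,\rho(s)\log s/s$ converges. The density $\rho$ contains all
resonances and all multiparticle states. If $\Phi$ has dimension $d_\Phi$ at
short distances, then $\rho\sim s^{d_\Phi-2}$ and the condition is $d_\Phi<2$,
the range sought in conformal technicolor~\cite{lo}. We also assume that the
unbroken currents create no massless one-particle states and, as usual, that
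loop integrands may be expanded in the small external momenta.

\paragraph*{(C) $G$ parity:} This is needed only for the $Z$ penguin. The sector
has a symmetry $SU(2)_L\times SU(2)_R\to SU(2)_V$, with $\Phi$ in a $(2,2)$.
It also has an unbroken parity $G$ that exchanges $L$ and $R$:
\begin{equation}
G:\quad J_V\to J_V\,,\qquad J_A\to-J_A\,,\qquad\Phi^\pm\to-\Phi^\pm\,,
\label{gpar}
\end{equation}
where $J_{V,A}=J_L\pm J_R$. In the linear $\sigma$ model this is
$\vec\pi\to-\vec\pi$, and in QCD-like dynamics it is the ordinary $G$ parity.

\medskip
We expand in the number of Yukawa vertices, keeping $m_t$ exact in the
propagators. The SM amplitudes are kept in full, and the deviation from them is
computed at the lowest order. This has two charged Yukawa vertices on the quark
line and no internal electroweak gauge boson. Corrections with more Yukawa
vertices are omitted. So are those of higher order in $g$ and $g'$, which include
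the anomalous triple gauge-boson couplings treated separately in
Refs.~\cite{talk,bh}. No expansion is made in the couplings of the EWSB sector.

\subsection*{The Photon and $Z$ Vertices}

At this order the strong sector enters a diagram in one of two ways. If the
external gauge boson attaches to a quark, it enters through $\Delta$. Otherwise
it enters through the connected correlator $\langle\Phi^+\Phi^-J^\mu\rangle$.

Let $\Gamma^\mu(p',p)$ be this correlator for the electromagnetic current, with
$q=p'-p$ and $P=p+p'$. We normalize it so that a free field of mass $\sqrt s$
gives $P^\mu/[(p^2-s)(p'^2-s)]$. Lorentz invariance allows only
$\Gamma^\mu=AP^\mu+Bq^\mu$, where $A$ and $B$ depend on $p^2$, $p'^2$ and $q^2$.
The Ward identity is
\begin{equation}
(p'^2-p^2)A+q^2B=\Delta(p^2)-\Delta(p'^2)\,.
\end{equation}
It forces $B$ to vanish at $p'^2=p^2$. Writing $B=-(p'^2-p^2)\tau$ and solving
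for $A$, we obtain~\cite{bc}
\begin{equation}
\Gamma^\mu=P^\mu\,\frac{\Delta(p^2)-\Delta(p'^2)}{p'^2-p^2}
+\left[q^2P^\mu-(q\cdot P)\,q^\mu\right]\tau\,.
\label{bcv}
\end{equation}

All the information not already contained in $\Delta$ resides in $\tau$. By (B),
$\tau$ has no pole at $q^2=0$, and the cut from a pair of Goldstone bosons gives
only $\log q^2$. The last term of (\ref{bcv}) therefore vanishes as $q\to0$. It
also drops out for a real photon of any momentum, since then $q^2=0$ and
$\epsilon\cdot q=0$. In both cases (\ref{kl}) gives
\begin{equation}
\Gamma^\mu\;\to\;\frac{P^\mu}{p^2p'^2}
+\int ds\,\rho(s)\,\frac{P^\mu}{(p^2-s)(p'^2-s)}\,.
\label{super}
\end{equation}
This is a superposition of the vertices of point-like scalars, with the same
weight as in (\ref{kl}).

The $Z$ is needed at $q\to0$. It couples with strength $g_Z=g/\cos\theta_W$ to
\begin{equation}
J_Z=\tfrac12J_V^3+\tfrac12J_A^3-\sin^2\theta_W\,J_{\rm em}\,.
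\end{equation}
The current $J_V^3$ is unbroken and $\Phi^+$ has unit charge under it, so
(\ref{super}) applies to it as well. The axial current is broken, and its Ward
identity does not determine its vertex. However, (\ref{gpar}) gives
\begin{equation}
\langle\Phi^+\Phi^-J_A^{3\,\mu}\rangle=0
\label{axial}
\end{equation}
at all momenta. The $Z$ vertex is thus $(\frac12-\sin^2\theta_W)$ times
(\ref{super}), which is the coupling of the charged member of a doublet. The
$Z$ propagator at $q=0$ has its SM form by custodial symmetry. Mixing of the $Z$
with neutral spin-zero states is proportional to $q^\mu$ and gives only terms
suppressed by lepton masses.

Every diagram is linear in $\Delta$ or in $\Gamma^\mu$. The massless terms in
(\ref{kl}) and (\ref{super}) belong to the SM amplitude. The remainder is
\begin{equation}
\boxed{\;\delta C_i=\int_0^\infty ds\,\rho(s)\,C_i^H(m_t^2/s)\;}
\label{master}
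\end{equation}
where $C_i^H$ is the contribution of one charged Higgs boson of mass $\sqrt s$
with the Yukawa couplings of the Goldstone boson. These are the couplings of the
type I two-doublet model at $\tan\beta=1$. Equation (\ref{master}) holds for the
photon and gluon dipole coefficients $C_7$ and $C_8$ under (A) and (B). It holds
for the $Z$ penguin function $C$ under (A), (B) and (C).

Gluons do not couple to the EWSB sector, so dressing the diagrams with them
introduces no new correlator. Equation (\ref{master}) is therefore valid to all
orders in $\alpha_s$, and the corrections of Refs.~\cite{cdgg,hms,bbku} can be
inserted in it directly. In what follows we use the leading-order kernels.

\subsection*{The Wilson Coefficients}

We begin with the $Z$ penguin, following the gaugeless approach of
Ref.~\cite{gaugeless}. A constant field coupled to the electric charge $Q$ or to
baryon number ${\cal B}$ is pure gauge and cannot change flavor. We may thus
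replace the charge $T_{3L}-Q\sin^2\theta_W$ by $T_{3L}-Q/2+{\cal B}$. This
charge is $1/2$ for $t_L$ and zero for $t_R$ and $d_{Li}$. By (\ref{super}) and
(\ref{axial}) it has no vertex on the $\Phi$ line.

For massless external quarks a single diagram remains, with the $Z$ attached to
$t_L$. Its numerator is
$P_R(k\!\!\!/+m_t)\gamma^\mu P_L(k\!\!\!/+m_t)P_L=m_t^2\gamma^\mu P_L$. Writing
the induced interaction as
$g_Z\,g_L^{\rm loop}\,V_{ti}^*V_{tj}\,\bar d_{Li}\gamma^\mu d_{Lj}Z_\mu$, we have
\begin{equation}
i\,g_L^{\rm loop}=-\frac{y_t^2m_t^2}{2}\int\frac{d^4k}{(2\pi)^4}
\frac{\Delta(k^2)}{(k^2-m_t^2)^2}\,.
\end{equation}
We rotate to Euclidean momentum and define
\begin{equation}
w=\frac{m_t^2}{k_E^2+m_t^2}\,,\qquad r=\frac{m_t^2}{s}\,,\qquad
h_r(w)=\frac{k_E^2}{k_E^2+s}=\frac{r(1-w)}{r(1-w)+w}\,.
\end{equation}
The result is
\begin{equation}
g_L^{\rm loop}=\frac{m_t^2}{16\pi^2v^2}\,(1+a)\,,\qquad
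a=\int_0^1dw\,h(w)\,,\qquad h(w)=\int ds\,\rho(s)\,h_r(w)\,.
\label{adef}
\end{equation}
The first term is the known $m_t^2$ term of the SM, $C=x_t/8$ with
$x_t=m_t^2/M_W^2$. Hence the functions $X$ and $Y$ that govern the $\nu\bar\nu$
and $\ell^+\ell^-$ modes are shifted by
\begin{equation}
\delta X=\delta Y=\delta C=\frac{x_t}{8}\,a\,.
\label{dc}
\end{equation}

For the dipoles we use the standard normalization, in which
$O_7=(e/16\pi^2)\,m_b\,\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu}$ and the SM value of
$C_7$ is negative. The one-loop charged Higgs result is
$C_{7,8}^H=\frac13F_{7,8}^{(1)}-F_{7,8}^{(2)}$~\cite{cdgg}. With $z=1-r$ and
$\ell=\log(1/r)$, the functions are
\begin{align}
F_7^{(1)}&=-\frac{r(7-5r-8r^2)}{24z^3}+\frac{r^2(2-3r)\,\ell}{4z^4}\,,&
F_7^{(2)}&=\frac{r(3-5r)}{12z^2}-\frac{r(2-3r)\,\ell}{6z^3}\,,\nonumber\\
F_8^{(1)}&=-\frac{r(2+5r-r^2)}{8z^3}+\frac{3r^2\ell}{4z^4}\,,&
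F_8^{(2)}&=\frac{r(3-r)}{4z^2}-\frac{r\,\ell}{2z^3}\,.
\label{ffun}
\end{align}

These can be expressed through the moments $I_n(r)=\int_0^1dw\,w^nh_r(w)$.
The integrals $K_n=\int_0^1dw\,w^n/(r+zw)$ obey $K_0=\ell/z$ and
$zK_{n+1}=1/(n+1)-rK_n$. Since $I_n=r(K_n-K_{n+1})$, we find
\begin{equation}
I_0=\frac{r\ell}{z^2}-\frac rz\,,\qquad
I_1=\frac{r(1+r)}{2z^2}-\frac{r^2\ell}{z^3}\,,\qquad
I_2=\frac{r(1-5r-2r^2)}{6z^3}+\frac{r^3\ell}{z^4}\,.
\label{mom}
\end{equation}
Comparing the logarithmic and the rational terms with (\ref{ffun}) gives
\begin{align}
F_7^{(1)}&=-\tfrac12I_1-\tfrac14I_2\,,&F_7^{(2)}&=-\tfrac13I_0-\tfrac16I_1\,,
\nonumber\\
F_8^{(1)}&=-\tfrac34I_1+\tfrac34I_2\,,&F_8^{(2)}&=-\tfrac12I_0+\tfrac12I_1\,.
\label{fmom}
\end{align}
Thus the dipoles are averages of the same function $h$ as the $Z$ penguin:
\begin{equation}
\delta C_{7,8}=\int_0^1dw\,h(w)\,P_{7,8}(w)\,,\qquad
P_7=\frac13-\frac{w^2}{12}\,,\qquad P_8=\frac{(1-w)(2-w)}4\,.
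\label{dip}
\end{equation}
All these integrals converge by (B), because $I_0\simeq r\ell$ at large $s$.

As a check, the Goldstone pole corresponds to $h=1$ and gives $11/36$ and
$5/24$. Adding the constants $-23/36$ and $-1/3$ from the light-quark loops of
the SM, we get $-1/3$ and $-1/8$. These are the heavy-top limits of $C_7$ and
$C_8$ in the SM.

\subsection*{Bounds Valid for Any Spectrum}

Suppose that $\rho$ is not identically zero. Each $h_r$ is positive and strictly
decreasing on $0<w<1$, so the same is true of $h$, and $a>0$. The polynomials
$P_7$ and $P_8$ are also strictly decreasing. If $P$ denotes either of them,
then $\int hP<P(0)\int h$. In the other direction, Chebyshev's identity gives
\begin{equation}
\int_0^1hP-\int_0^1h\int_0^1P
=\frac12\int_0^1\!\!\int_0^1dw\,dw'\,[h(w)-h(w')]\,[P(w)-P(w')]>0\,.
\label{cheb}
\end{equation}
We conclude that
\begin{equation}
\boxed{\;a>0\,,\qquad\frac{11}{36}<\frac{\delta C_7}{a}<\frac13\,,\qquad
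\frac5{24}<\frac{\delta C_8}{a}<\frac12\;}
\label{bounds}
\end{equation}
Under (A) and (B), these hold with $a$ defined by (\ref{adef}). With (C), $a$ is
also the measurable quantity $8\,\delta C/x_t$.

The constants cannot be improved. A custodially symmetric type I two-doublet
model satisfies all the assumptions and has $\rho=\cot^2\beta\,\delta(s-M_H^2)$.
As $M_H\to0$, $h_r\to1$ and the lower limits are approached. As $M_H\to\infty$,
(\ref{mom}) gives $I_1/I_0\to0$ and $I_2/I_0\to0$, and the upper limits are
approached.

If the spectrum starts at $s=M^2$ the window is narrower. For $r'<r$ the ratio
\begin{equation}
\frac{h_{r'}(w)}{h_r(w)}=\frac{r'}{r}\;\frac{r+(1-r)w}{r'+(1-r')w}
\end{equation}
decreases with $w$, since its derivative has the sign of $r'-r$. We apply
(\ref{cheb}) to this ratio and to $P$, with the normalized measure $h_r\,dw/I_0$
in place of $dw$. It shows that $C^H_{7,8}/I_0$ increases with $s$. The optimal
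lower limits in (\ref{bounds}) are then those of a single pole at $M^2$. For
$M=m_t$ we have $I_0=1/2$ and $I_2=1/12$, so that
$23/72\leq\delta C_7/a<24/72$.

\subsection*{Relation to the Chiral Lagrangian}

To quadratic order in the Goldstone fields, $\cO_{11}=-2(\Box\pi^a)^2/v^2$. It
therefore adds the constant $4\alpha_{11}/v^2$ to $\Delta$. In the linear
realization, the operator $\hat H|D^2H|^2/m_h^2$ adds $-\hat H/m_h^2$. Matching
to (\ref{kl}), the states heavier than $M$ contribute
\begin{equation}
-\frac{4\alpha_{11}}{v^2}=\frac{\hat H}{m_h^2}
=\Pi_M\equiv\int_{M^2}^\infty\frac{ds}{s}\,\rho(s)\geq0\,.
\label{match}
\end{equation}
This is the positivity of Ref.~\cite{hhat}. The identification with $\hat H$ is
made at dimension six, that is, at leading order in $v^2/M^2$.

The normalization can be checked in the SM. There the $h\pi$ cut gives
$\rho=m_h^4(1-m_h^2/s)/(16\pi^2v^2s^2)$ for $s>m_h^2$. This leads to
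$\alpha_{11}=-1/384\pi^2$, the known value for a heavy Higgs boson~\cite{hr}.
For the physical Higgs mass this cut gives
$a<\int\rho\,ds=m_h^2/32\pi^2v^2<10^{-3}$, which we neglect.

We can now replace the leading-logarithm estimate by an inequality. The function
\begin{equation}
\phi(r)=\frac{I_0}{r}=\int_0^1\frac{(1-w)\,dw}{r(1-w)+w}
=\frac{\log(1/r)-1+r}{(1-r)^2}
\end{equation}
decreases with $r$, and the states lighter than $M$ add a non-negative amount to
$a$. For every $M$, therefore,
\begin{equation}
a\;\geq\;m_t^2\,\Pi_M\;\phi(m_t^2/M^2)\,,
\label{nocancel}
\end{equation}
with equality for a single pole at $M^2$. The counterterms dropped in
Refs.~\cite{pich,bews,talk} cannot reduce the effect below this value.

For a spectrum concentrated at $s\sim\Lambda^2\gg m_t^2$, the leading logarithms
are
\begin{equation}
a\simeq-\frac{4m_t^2}{v^2}\,y\,,\qquad
\delta C_7\simeq-\frac{4m_t^2}{3v^2}\,y\,.
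\label{ll}
\end{equation}
Inserted in (\ref{adef}), the first relation reproduces the $Z\to b\bar b$ shift
of Refs.~\cite{pich,bews}, including its sign. It associates enhanced rare
decays with negative $y$, whereas Ref.~\cite{bews} reports them for positive
$y$. Our sign is required by the fact that one vertex controls both
effects~\cite{hw}: a correction that lowers $R_b$ adds to the SM top loop.

The second relation contradicts the statement in Refs.~\cite{bews,talk} that
$\cO_{11}$ does not contribute to $b\to s\gamma$ at one loop. The reason is as
follows. The charged current that couples to $\Phi^+$ is proportional to
$m_t\bar t_Rb_L-m_b\bar t_Lb_R$. Besides the $m_t^2$ terms, $\cO_{11}$ therefore
contains
\begin{equation}
\frac{8m_tm_b}{v^4}\,V_{ts}^*V_{tb}\,(\bar s_Lt_R)(\bar t_Lb_R)\,,
\end{equation}
which was discarded with the other light-mass terms. Since $O_7$ itself carries
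a factor $m_b$, this term is not suppressed. Closing its top line gives the
logarithm in $F_7^{(2)}$.

\subsection*{Rare $B$ and $K$ Decays}

Let $R$ denote a branching ratio divided by its SM value. We take
$m_t(m_t)=163$~GeV, so that $x_t=4.11$, and the leading-order SM functions are
$X=1.48$ and $Y=0.94$. Equation (\ref{dc}) gives
\begin{equation}
R_{\mu\mu}=(1+0.54\,a)^2\,,\qquad R_{\nu\nu}=(1+0.35\,a)^2\,.
\label{rz}
\end{equation}
The first ratio refers to $B_{s,d}\to\mu^+\mu^-$, and the second to
$K_L\to\pi^0\nu\bar\nu$ and $B\to X_s\nu\bar\nu$. The rate of
$K^+\to\pi^+\nu\bar\nu$ also increases, by a smaller fraction because of the
charm contribution.

For small shifts the radiative rate is
$10^4\,Br(B\to X_s\gamma)=3.36-8.22\,\delta C_7-1.99\,\delta C_8$~\cite{misiak15}.
Together with (\ref{bounds}), this gives
\begin{equation}
R_\gamma=1-\kappa\,a\,,\qquad0.87<\kappa<1.11\,.
\label{rg}
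\end{equation}
The suppression of $B\to X_s\gamma$ is thus nearly equal to the enhancement of
$B_s\to\mu^+\mu^-$, whatever the spectrum. A shift of both modes in the same
direction cannot come from this source.

For a numerical limit we use the following inputs:
\begin{center}
\begin{tabular}{lccc}
\hline
&SM&Experiment~\cite{pdg}&$R$\\
\hline
$10^9\,Br(B_s\to\mu^+\mu^-)$&$3.64\pm0.12$~\cite{cm}&$3.34\pm0.27$&$0.918\pm0.080$\\
$10^4\,Br(B\to X_s\gamma)$&$3.40\pm0.17$~\cite{mrs}&$3.49\pm0.19$&$1.026\pm0.076$\\
\hline
\end{tabular}
\end{center}
They precede the recent updates~\cite{misiak26,lhcb26}, which we have not
incorporated. We linearize (\ref{rz}) and take the least constraining value
$\kappa=0.87$. The two modes then give $a=-0.076\pm0.074$ and
$a=-0.030\pm0.087$, with weighted mean $-0.057\pm0.056$. With Gaussian errors
and a flat prior on $a\geq0$, the 95\% limits are
\begin{equation}
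a<0.08\quad\mbox{(both modes)}\,,\qquad
a<0.15\quad(B\to X_s\gamma\mbox{ alone})\,.
\label{alim}
\end{equation}
The first limit uses the inclusive value of $|V_{cb}|$ and would be weaker for a
lower one. The second is insensitive to $|V_{cb}|$ and does not need $G$ parity.

By (\ref{ll}), the first limit corresponds to $-0.05<y\leq0$, in place of
$|y|<0.5$. It allows only $1\leq R_{\mu\mu}<1.09$ and $1\leq R_{\nu\nu}<1.06$.
The exclusion of one sign follows from positivity, while the smaller range
reflects mainly the improvement of the data.

For $M=1$~TeV we have $\phi=2.80$. Equation (\ref{nocancel}) then gives
$\Pi_M<1.1~{\rm TeV}^{-2}$, or
\begin{equation}
-0.017<\alpha_{11}\leq0\,,\qquad0\leq\hat H<0.017\,,
\label{hlim}
\end{equation}
for any spectrum above 1~TeV. The radiative decay alone gives $\hat H<0.032$.
For comparison, the limit from four-top production quoted in Ref.~\cite{alp} is
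$\hat H\leq0.12$.

Two qualifications apply to these numbers. First, they assume no cancellation
against the omitted terms, in particular anomalous triple gauge-boson couplings.
These are of higher order in $g$ but need not be numerically smaller. Second,
the kernels receive QCD corrections of relative order
$(\alpha_s/\pi)\log(s/m_t^2)$. For TeV masses these can exceed the width of the
$C_7$ window in (\ref{bounds}), so a precision test should use the
higher-order kernels in (\ref{master}). We have not evaluated them here.

\section*{Fermion Masses and the Scope of the Bounds}

The results above depend on how the quarks couple to the EWSB sector. We now
show what happens when the assumptions are relaxed.

\subsection*{Non-universal Couplings and Light States}

Suppose that $b_R$ couples to a second doublet operator $\Phi'$. The $Z$ penguin
was computed for $m_b=0$, so (\ref{dc}) and its positivity are unchanged. The
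functions $F^{(2)}_{7,8}$, however, are now weighted by the spectral density of
$\langle\Phi'^+\Phi^-\rangle$, which has no definite sign. The type II
two-doublet model, in which $\delta C_7<0$, is an example. The correlation
between the two kinds of decay is therefore a test of assumption (A).

Light pseudo-Goldstone bosons need no separate treatment. A state such as the
top-pion discussed in Ref.~\cite{talk} is a pole of $\rho$. At the order
considered, and given (C), no other state of the same sector can cancel its
contribution to the $Z$ penguin. This statement does not cover gauge bosons that
couple directly to quarks, such as those of Topcolor or Extended Technicolor.
Nor does it cover higher orders in a large top coupling.

\subsection*{The Role of $G$ Parity}

Custodial symmetry alone does not fix the sign of the $Z$ penguin. Consider a
linear model with two doublets, $\Phi=\Phi_1+c\,\Phi_2$, and a real triplet
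$\chi$ transforming as either $(3,1)$ or $(1,3)$. Only $\Phi_1$ has an
expectation value. The custodially invariant coupling $\Phi_1\Phi_2\chi$ mixes
$\Phi_2^+$ with $\chi^+$. We take a mass-squared matrix with diagonal entries
$M^2$ and off-diagonal entry $\mu^2<M^2$.

The two choices for $\chi$ give the same $\rho$. But the charge
$T_{3L}-Q/2+{\cal B}$ of $\chi^+$ is $+1/2$ for the first and $-1/2$ for the
second. The diagram with the $Z$ attached to $\chi^+$ therefore adds to $a$ in
(\ref{dc}) the term
\begin{equation}
\pm\frac{c^2\mu^4}{2}\int_0^\infty
\frac{t^2\,dt}{(t+m_t^2)\left[(t+M^2)^2-\mu^4\right]^2}\,,
\end{equation}
with opposite signs for the two choices. As $m_t/M\to0$ this term tends to a
non-zero constant, while $a\to0$. For small enough $m_t/M$, one of the two models
has $\delta C<0$. Assumption (C) thus cannot be weakened to custodial symmetry.
The dipole bounds in (\ref{bounds}) hold in both models.

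\section*{Conclusions}

At leading order in the Yukawa and electroweak couplings, a universal EWSB
sector enters $b\to s\gamma$ only through the spectral density of the Goldstone
channel. With custodial symmetry and $G$ parity, the same is true of the $Z$
penguin. The representation (\ref{master}) is exact in the strong dynamics and
treats heavy resonances, light scalars and continua together. At leading order
in QCD it implies the optimal bounds (\ref{bounds}) and (\ref{nocancel}).

The resulting signature is an enhancement of $B_s\to\mu^+\mu^-$ and
$K\to\pi\nu\bar\nu$, accompanied by a suppression of $B\to X_s\gamma$ of
comparable size. The data used here limit these effects to about ten percent.
Meson mixing and the off-shell photon penguin are not fixed by our argument,
since they involve a four-point function and the form factor $\tau$,
respectively. For the modes that are fixed, the only input required from a
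candidate theory is one Euclidean two-point function, a quantity accessible to
lattice methods.

\end{document}
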